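\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VP}{\textsc{Vector Packing}}
\newcommand{\VC}{\textsc{Vector Covering}}
\newcommand{\VMK}{\textsc{Vector Multiple Knapsack}}
\newcommand{\NSP}{\textsc{Narrow Set Packing}}

\title{Solving Packing Problems with Few Small Items\\
by Eliminating One Item at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannach et al.\ showed that the vector versions of \textsc{Bin Packing},
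\textsc{Bin Covering}, and \textsc{Multiple Knapsack} have randomized algorithms
with run time $4^k\cdot k!\cdot n^{O(1)}$, where $k$ is the number of small items
and profits are polynomially bounded. Their proof, like the later one by Lassota,
{\L}ukasiewicz, and Polak, builds a separate graph for each problem and passes it
to an algebraic algorithm for constrained perfect matchings.

We give a short proof that uses no matching algorithm, determinant, Pfaffian, or
inclusion--exclusion. One recurrence removes the items one after another. It is
correct because the number of involutions on two or more points is even. The same
algorithm solves all three problems, constructs the solutions, and runs in time
$3^k\cdot n^{O(1)}$. The only theorem we import for this is the Schwartz--Zippel
lemma.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Packing problems are often easy as long as the items are big. If all items of a
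\textsc{Bin Packing} instance exceed a third of the capacity, then a bin takes at
most two of them, and a maximum matching gives an optimal packing. Bannach et
al.~\cite{Bannach} measured the distance from this situation by the number $k$ of
small items. Their main theorem says that \VP{}, \VC{}, and \VMK{} are
fixed-parameter tractable in $k$ by randomized algorithms. In these problems the
items are $d$-dimensional \emph{vectors} and the bins are \emph{containers}.

Since the case $k=0$ is a matching problem, it is natural to express the small
vectors as side constraints on a matching, and the known proofs do so. We show
that the theorem is easier to prove if one works directly with the sets of
vectors that may form a container.

\paragraph*{What counts as small.}
For \VP{} and \VMK{}, call three distinct vectors a \emph{bad triple} if they fit
into one container together. For \VC{}, call them a bad triple if together they
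fail to cover a container. The \emph{small} vectors form a minimum-cardinality
set $\cV_S$ that meets every bad triple, and $k=|\cV_S|$. The other vectors are
\emph{large} and form the set $\cV_L$. Thus no three large vectors fit into a
container in the first case, and any three cover one in the second. These are the
notions used in~\cite[Sections 1 and 3]{Bannach} and in~\cite{Lassota}.

\paragraph*{Our results.}
We prove the main theorem of~\cite{Bannach} with $3^k$ in place of $4^k\cdot k!$.

\begin{theorem}
\label{thm:main}
\VP{} and \VC{} have randomized algorithms with run time $3^k\cdot n^{O(1)}$ and
bounded false negative rate in $n$. \VMK{} has a randomized algorithm with run
time $3^k\cdot n^{O(1)}\cdot (p_{\max})^{O(1)}$ and bounded false negative rate in
$n+p_{\max}$, where $p_{\max}$ is the largest profit of a vector. The algorithms
construct their solutions and need to be told neither $k$ nor $\cV_S$.
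\end{theorem}

All three problems ask for disjoint sets with at most two large vectors each,
apart from an easy extra case in covering. We call this common task \NSP{}; it is
defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:nsp}
For every $\varepsilon\in(0,1)$, \NSP{} can be solved with error $\varepsilon$ in
time $3^k\cdot(nP/\varepsilon)^{O(1)}$, where $P\geq1$ bounds the profits.
\end{theorem}

The idea is to remove an item $v$, delete it from all sets containing it, and add
the disjoint unions of any two of the shortened sets. With weights in
characteristic two, this preserves the weighted number of partitions up to a
known factor. If $v$ is large, each shortened set has at most one large item, so
the new sets again have at most two. Hence the number of sets stays below
$2^k\cdot n^{O(1)}$.

\paragraph*{Related Work.}
Bannach et al.~\cite{Bannach} guess how the small vectors are grouped and reduce
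each problem to \textsc{Perfect Over-the-Rainbow Matching}. Two further gadget
reductions lead to loop-free \textsc{Conjoining Matching}, for which they invoke
the algorithms of Gutin, Wahlstr\"om, and Yeo~\cite{Gutin} and of Marx and
Pilipczuk~\cite{Marx}.

The simplest earlier proof we know is due to Lassota, {\L}ukasiewicz, and
Polak~\cite{Lassota}, who reach $2^k\cdot n^{O(1)}$ when $\cV_S$ is given. For
each problem they build a multigraph with auxiliary nodes. They encode sets of
small vectors as integer edge weights and prove that carries cause no false
solutions. They then solve exact-weight perfect matching using Pfaffians, a
division-free Pfaffian algorithm~\cite{Mahajan}, and the isolation
lemma~\cite{MVV}. We keep their idea of listing all possible contents of a
container. The graphs, the encoding, and the Pfaffians are replaced by
Lemma~\ref{lem:elim}, which is proved by multiplying out a product. Our gain
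over~\cite{Lassota} is in the proof, not in the run time.

The closest technique is due to Bj\"orklund~\cite{BjorklundCovers}. He finds exact
covers by sets that meet a fixed part of the universe in at most two elements,
which is essentially the setting of Theorem~\ref{thm:nsp}. He uses
inclusion--exclusion over determinants of symmetric matrices in characteristic
two, evaluated at a random point as in Lov\'asz's matching test~\cite{Lovasz}.
The random evaluation and the cancellation of permutations against their
reversals come from this line of work. For $k=0$, our rule amounts to Gaussian
elimination on such a matrix, and over $\FF_2$ to local complementation; compare
Brijder, Harju, and Hoogeboom~\cite{Brijder}. Removing nodes while recording
label sets on the remaining edges also appears in Bj\"orklund's hafnian
algorithm~\cite{BjorklundRyser}. What we add is a form of the rule for arbitrary
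set functions, which treats large and small items alike and has a direct counting
proof, and the observation that it suffices for all three problems.

\paragraph*{Structure of the document.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:reduction}
derives Theorem~\ref{thm:main} from Theorem~\ref{thm:nsp}, and
Section~\ref{sec:elim} proves Theorem~\ref{thm:nsp}. Section~\ref{sec:faster} is
not needed for these proofs. It recovers the bound of~\cite{Lassota} and the
matching theorem of~\cite{Bannach} from the same recurrence.

\section{Preliminaries: Randomized Algorithms and Packing Problems}
\label{sec:prelim}

\paragraph*{Randomized Algorithms.}
As usual, $n^{O(1)}$ stands for a polynomial in the length of the input. Our
algorithms always return a feasible solution. \emph{Bounded false negative rate in
$N$} means that this solution is optimal with probability at least
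$1-N^{-\alpha}$, where $\alpha>0$ is a constant of our choice. In particular, the
decision versions are solved without false positives. We use one standard fact.

\begin{fact}[Schwartz~\cite{Schwartz}, Zippel~\cite{Zippel}]
\label{fact:sz}
A non-zero polynomial of total degree at most $n$ over a finite field $\FF$
vanishes at a uniformly random point with probability at most $n/|\FF|$.
\end{fact}

\paragraph*{Packing and Covering Problems.}
The input consists of a collection $\cV$ of $n$ vectors in $\QQ_{\geq0}^d$ and a
capacity $T\in\QQ_{\geq0}^d$. Equal vectors count as different objects. A set
$B\subseteq\cV$ \emph{fits} if $\sum_{v\in B}v\leq T$, and it \emph{covers} if
$\sum_{v\in B}v\geq T$, both in every coordinate.
\begin{itemize}
\item \VP{}: partition $\cV$ into as few fitting sets as possible.
\item \VC{}: find as many disjoint covering sets as possible.
\item \VMK{}: given also a number $C$ and a non-negative integer profit for each
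vector, find at most $C$ disjoint fitting sets of maximum total profit.
\end{itemize}
To exclude trivial instances, we assume respectively that each vector fits on its
own, that $T\neq0$, and that $p_{\max}\geq1$.

\paragraph*{Narrow Sets and Selections.}
Let $V=L\uplus S$ with $|V|=n$ and $|S|=k$. A subset of $V$ is \emph{narrow} if it
is non-empty and has at most two elements in $L$. There are $O(n^2\cdot2^k)$
narrow sets. Given a family $\cF$ of narrow sets with profits $p(B)$, a
\emph{selection} is a subfamily $\cM\subseteq\cF$ of pairwise disjoint sets. Its
\emph{type} is the pair $\bigl(|\cM|,\sum_{B\in\cM}p(B)\bigr)$.
\begin{center}
\fbox{\begin{tabularx}{0.94\textwidth}{rX}
\multicolumn{2}{l}{\NSP{}\qquad\textit{Parameter:} $k=|S|$}\\[.5ex]
\textit{Input:} & A set $V=L\uplus S$, a family $\cF$ of narrow sets, and profits
$p\colon\cF\to\{0,\dots,P\}$.\\
\textit{Task:} & List one selection of each type that occurs.
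\end{tabularx}}
\end{center}
An algorithm has \emph{error $\varepsilon$} if it lists only selections, and each
fixed type that occurs is missing from the list with probability at most
$\varepsilon$.

\section{Reducing Packing and Covering Problems to Narrow Set Packing}
\label{sec:reduction}

In this section we prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:nsp}.
We always take $L=\cV_L$ and $S=\cV_S$, and we build $\cF$ by testing each narrow
set.

\paragraph*{Finding the Small Vectors.}
For $j=0,1,2,\dots$, look for at most $j$ vectors that meet all bad triples: take
a bad triple that is not yet met, and branch on which of its three vectors to
add. The search first succeeds for $j=k$, so it finds $\cV_S$ in time
$3^k\cdot n^{O(1)}$.

\paragraph*{The Case of Packing, With or Without Profits.}
Let $\cF$ consist of all non-empty fitting sets. They are narrow, because vectors
are non-negative and no three large ones fit.

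For \VMK{}, let $p(B)$ be the total profit of the vectors in $B$. Ignoring empty
containers, the feasible solutions are the selections with at most $C$ sets. We
return the most profitable one on the list.

For \VP{}, let $p(B)=|B|$. The packings into $m$ non-empty containers are the
selections of type $(m,n)$. We return a listed one with the least $m$.

In either case, if the list has no candidate, we return a trivial solution: pack
nothing, or give each vector its own container, respectively.

\paragraph*{The Case of Covering.}
Let $\cF$ consist of all narrow covering sets, and let $p(B)=|B\cap\cV_L|$. The
\emph{value} of a selection of type $(m,q)$ is
$m+\lfloor(|\cV_L|-q)/3\rfloor$.

\begin{lemma}
\label{lem:cover}
The maximum number of disjoint covering sets equals the maximum value of a
selection.
\end{lemma}
\begin{proof}
A selection of type $(m,q)$ leaves $|\cV_L|-q$ large vectors unused. Grouping them
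into triples gives $\lfloor(|\cV_L|-q)/3\rfloor$ further covering sets.
Conversely, in any family of disjoint covering sets the narrow ones form a
selection, say of type $(m,q)$. Each of the other sets uses at least three of the
remaining $|\cV_L|-q$ large vectors.
\end{proof}

We take a listed selection of largest value (the empty one if none is listed) and
complete it by triples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case the output is feasible. It is optimal if the list contains one fixed
type, namely that of an optimal selection. Apply Theorem~\ref{thm:nsp} with $P=n$
and $\varepsilon=(n+1)^{-\alpha}$ for \VP{} and \VC{}, and with
$P=n\cdot p_{\max}$ and $\varepsilon=(n+p_{\max})^{-\alpha}$ for \VMK{}.
\end{proof}

\section{Finding Narrow Set Packings by Elimination}
\label{sec:elim}

We now prove Theorem~\ref{thm:nsp}. Let $R$ be a commutative ring in which
$1+1=0$. A \emph{weighting} $w$ of a finite set $U$ assigns an element of $R$ to
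each non-empty subset of $U$. Put
\[
  Z(w)=\sum_{\cP}\ \prod_{B\in\cP}w(B),
\]
where $\cP$ ranges over the partitions of $U$ into non-empty parts. For
$U=\emptyset$ this is $1$.

\begin{lemma}[Elimination]
\label{lem:elim}
Let $v\in U$ be such that $a=w(\{v\})$ is invertible. Define weightings $g$ and
$w'$ of $U\setminus\{v\}$ by $g(B)=a^{-1}\cdot w(B\cup\{v\})$ and
\begin{equation}
\label{eq:rule}
  w'(B)=w(B)+g(B)+\sum_{\{A,A'\}}g(A)\,g(A'),
\end{equation}
where the sum is over the unordered partitions of $B$ into two non-empty parts.
Then $Z(w)=a\cdot Z(w')$.
\end{lemma}
\begin{proof}
Substitute~\eqref{eq:rule} into $Z(w')$ and multiply out. In each resulting term,
call a set \emph{white} if it occurs as an argument of $w$, and \emph{gray} if it
occurs as an argument of $g$. A term is then specified by a partition of
$U\setminus\{v\}$ into white and gray sets, together with a choice of disjoint
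pairs of gray sets, namely the pairs $\{A,A'\}$ that come from the sum
in~\eqref{eq:rule}. The value of the term does not depend on this choice.

If there are $r$ gray sets, the choices correspond to the permutations $\pi$ of
$r$ points with $\pi=\pi^{-1}$. All other permutations come in pairs
$\{\pi,\pi^{-1}\}$, so the number of choices has the parity of $r!$. Hence the
terms with $r\geq2$ cancel, and each partition with $r\leq1$ contributes once.

Now multiply by $a$. The terms with $r=0$ become the terms of $Z(w)$ in which
$\{v\}$ is a part. The terms with one gray set $B$ become the terms of $Z(w)$ in
which $B\cup\{v\}$ is a part.
\end{proof}

Consider an instance of \NSP{}, a finite field $\FF$ of characteristic two, and a
value $x_B\in\FF$ for each $B\in\cF$. Define
\[
  \Phi_{\cF}(m,q)=\sum_{\substack{\text{selections }\cM\subseteq\cF\\
  \text{of type }(m,q)}}\ \prod_{B\in\cM}x_B .
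\]
This is zero unless $0\leq m\leq n$ and $0\leq q\leq nP$.

\begin{lemma}
\label{lem:eval}
All values $\Phi_{\cF}(m,q)$ can be computed with $3^k\cdot(nP)^{O(1)}$ operations
in $\FF$.
\end{lemma}
\begin{proof}
Let $R=\FF[s,t]/(s^{n+1},t^{nP+1})$. An addition or multiplication in $R$ takes
$(nP)^{O(1)}$ operations in $\FF$. Start with the weighting of $V$ given by
\[
  w(B)=\begin{cases}1&\text{if }|B|=1\\0&\text{otherwise}\end{cases}
  \quad+\quad
  \begin{cases}x_B\,s\,t^{p(B)}&\text{if }B\in\cF\\0&\text{otherwise.}\end{cases}
\]
Multiplying out $Z(w)$ gives one term for each selection, with a factor $1$ for
each element that the selection does not use. So $\Phi_{\cF}(m,q)$ is the
coefficient of $s^mt^q$ in $Z(w)$.

Use Lemma~\ref{lem:elim} to remove first the elements of $L$ and then those of
$S$. The current weighting always has the following two properties, which clearly
hold at the start.
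\begin{enumerate}
\item[(i)] Modulo $s$, singletons have weight $1$ and all other sets have
weight $0$.
\item[(ii)] Only narrow sets have non-zero weight.
\end{enumerate}
By (i), $a=1+y$ with $y$ a multiple of $s$, so $a$ has the inverse
$1+y+\dots+y^n$. Also by (i), every $g(B)$ is a multiple of $s$. Thus
$w'(B)\equiv w(B)$ modulo $s$, and (i) is preserved. If $v\in L$, then (ii) shows
that $g$ vanishes on sets with two or more elements in $L$. So all summands
in~\eqref{eq:rule} vanish when $B$ has three or more elements in $L$, and (ii) is
preserved. If $v\in S$, no element of $L$ is left and (ii) is trivial.

After $n$ steps the ground set is empty, so the original $Z(w)$ is the product of
the $n$ values $a$. By (ii), we store and update the weights of narrow sets only.
Evaluating~\eqref{eq:rule} for $B$ takes $O(2^{|B|})$ operations in $R$, so one
step takes $O\bigl(n^2\sum_{X\subseteq S}2^{|X|}\bigr)=O(n^2\cdot3^k)$ of them.
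\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsp}]
Let $\FF$ be the field whose order is the least power of two that is at least
$n/\varepsilon$. Exhaustive search for an irreducible polynomial constructs it in
time $(n/\varepsilon)^{O(1)}$. Choose the $x_B\in\FF$ independently and uniformly
at random. Distinct selections give distinct monomials in the $x_B$. Hence, if the
type $(m,q)$ occurs, Fact~\ref{fact:sz} yields $\Phi_{\cF}(m,q)\neq0$ with
probability at least $1-\varepsilon$.

Keep the $x_B$ fixed. For every pair with $\Phi_{\cF}(m,q)\neq0$ we find a
selection of type $(m,q)$, as follows. If $m=0$, then $q=0$ and the empty
selection will do. Otherwise, number the sets of $\cF$ and let
$\cF_j=\{B_1,\dots,B_j\}$. The value $\Phi_{\cF_j}(m,q)$ is zero for $j=0$ and
non-zero for $j=|\cF|$. Bisection, keeping a zero at the left end and a non-zero
at the right end, finds a $j$ with
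$\Phi_{\cF_{j-1}}(m,q)=0\neq\Phi_{\cF_j}(m,q)$. This takes $O(n)$ calls to
Lemma~\ref{lem:eval}, as $|\cF|\leq2^n$. Let $\cF'$ consist of the sets in
$\cF_{j-1}$ that are disjoint from $B_j$. Then
\[
  \Phi_{\cF_j}(m,q)=\Phi_{\cF_{j-1}}(m,q)
  +x_{B_j}\cdot\Phi_{\cF'}\bigl(m-1,\,q-p(B_j)\bigr),
\]
so the last factor is non-zero. Recursively find a selection of type
$(m-1,q-p(B_j))$ in $\cF'$ and add $B_j$. For all pairs $(m,q)$ together, we make
$(nP)^{O(1)}$ calls to Lemma~\ref{lem:eval}.
\end{proof}

\section{A Faster Elimination Step and Over-the-Rainbow Matchings}
\label{sec:faster}

The base $3$ in Theorem~\ref{thm:nsp} comes only from evaluating the sum
in~\eqref{eq:rule} term by term. Fast subset convolution avoids this.

\begin{fact}[Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK}]
\label{fact:conv}
Given functions $f,g\colon2^X\to R$ into a ring, the sums
$\sum_{A\subseteq B}f(A)\,g(B\setminus A)$ for all $B\subseteq X$ can be computed
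with $O(|X|^2\cdot2^{|X|})$ ring operations.
\end{fact}

\begin{corollary}
\label{cor:fast}
Theorem~\ref{thm:nsp} holds with $2^k$ in place of $3^k$. So does
Theorem~\ref{thm:main} if $\cV_S$ is given.
\end{corollary}
\begin{proof}
In an elimination step, let $X$ consist of the remaining elements of $S$ and at
most two remaining elements of $L$, and let $u\in X$. Put $g(\emptyset)=0$. Let $f$
equal $g$ on the sets containing $u$, and $0$ elsewhere. If $u\in B\subseteq X$,
then exactly one part of each partition of $B$ contains $u$, so
Fact~\ref{fact:conv} computes the sum in~\eqref{eq:rule}. The $O(n^3)$ choices of
$(X,u)$ reach all narrow sets, and $|X|\leq k+2$.
\end{proof}

In \textsc{Perfect Over-the-Rainbow Matching}, each edge $e$ of a graph $G$ has a
non-empty set $\lambda(e)\subseteq\cC$ of colors, with a non-negative integer cost
$\gamma(e,c)$ for each $c\in\lambda(e)$. The task is to choose a perfect matching
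and one color for each of its edges, so that all colors appear and the total cost
is at most $\ell$.

\begin{corollary}[{\cite[Theorem 2]{Bannach}}]
\textsc{Perfect Over-the-Rainbow Matching} has a randomized algorithm with run
time $2^{|\cC|}\cdot(n+\ell)^{O(1)}$ and bounded false negative rate in $n+\ell$,
where $n=|V(G)|+|\cC|$.
\end{corollary}
\begin{proof}
Let $L=V(G)$ and $S=\cC$. Let $\cF$ contain each set $e\cup\{c\}$ with
$c\in\lambda(e)$, at cost $\gamma(e,c)$, and each edge $e$, at cost
$\min_{c\in\lambda(e)}\gamma(e,c)$. Omit sets of cost above $\ell$. A solution
gives a selection of cost at most $\ell$ that uses all $n$ elements: attach each
color to one edge that has this color. Conversely, such a selection gives a
solution: each plain edge takes its cheapest color. With
$p(B)=|B|+(n+1)\cdot\mathrm{cost}(B)$, the type of a selection determines both its
cost and the number of elements it uses. Apply Corollary~\ref{cor:fast}.
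\end{proof}

\section{Conclusion and Further Work}

The three algorithms of Theorem~\ref{thm:main} are one recurrence, applied to
different initial weights. The bound of two large vectors per container enters
the analysis of this recurrence only through property~(ii), and randomness enters
only through the values $x_B$. It would be interesting to know whether suitable
values can be found deterministically in time $f(k)\cdot n^{O(1)}$. For
one-dimensional \textsc{Bin Packing}, Bannach et al.~\cite{Bannach} give a separate
deterministic algorithm based on exchange arguments, which our method does not
replace.

\begin{thebibliography}{99}
\small

\bibitem{Bannach}
M.~Bannach, S.~Berndt, M.~Maack, M.~Mnich, A.~Lassota, M.~Rau, and M.~Skambath.
Solving packing problems with few small items using rainbow matchings.
In \emph{Proc.\ MFCS}, 2020. Full version: arXiv:2007.02660.

\bibitem{BjorklundCovers}
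A.~Bj\"orklund. Exact covers via determinants.
In \emph{Proc.\ STACS}, pages 95--106, 2010. arXiv:0910.0460.

\bibitem{BjorklundRyser}
A.~Bj\"orklund. Counting perfect matchings as fast as Ryser.
In \emph{Proc.\ SODA}, 2012. arXiv:1107.4466.

\bibitem{BHKK}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Fourier meets M\"obius: fast subset convolution.
In \emph{Proc.\ STOC}, 2007. arXiv:cs/0611101.

\bibitem{Brijder}
R.~Brijder, T.~Harju, and H.~J. Hoogeboom.
Pivots, determinants, and perfect matchings of graphs. arXiv:0811.3500, 2008.

\bibitem{Gutin}
G.~Gutin, M.~Wahlstr\"om, and A.~Yeo.
Rural postman parameterized by the number of components of required edges.
\emph{J.\ Comput.\ Syst.\ Sci.}, 83(1):121--131, 2017.

\bibitem{Lassota}
A.~Lassota, A.~{\L}ukasiewicz, and A.~Polak.
Tight vector bin packing with few small items via fast exact matching in
multigraphs. In \emph{Proc.\ ICALP}, article 87, 2022. arXiv:2203.10077.

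\bibitem{Lovasz}
L.~Lov\'asz. On determinants, matchings, and random algorithms.
In \emph{Proc.\ FCT}, pages 565--574, 1979.

\bibitem{Mahajan}
M.~Mahajan, P.~R. Subramanya, and V.~Vinay.
A combinatorial algorithm for Pfaffians. In \emph{Proc.\ COCOON}, 1999.

\bibitem{Marx}
D.~Marx and M.~Pilipczuk.
Everything you always wanted to know about the parameterized complexity of
Subgraph Isomorphism (but were afraid to ask). In \emph{Proc.\ STACS}, 2014.

\bibitem{MVV}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem{Schwartz}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J.\ ACM}, 27(4):701--717, 1980.

\bibitem{Zippel}
R.~Zippel. Probabilistic algorithms for sparse polynomials.
In \emph{Proc.\ EUROSAM}, pages 216--226, 1979.

\end{thebibliography}

\end{document}
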